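\documentclass[leqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gs}{\mathfrak s}
\newcommand{\A}{\mathfrak A}
\newcommand{\gcp}{\bar{\mathfrak c}^{\perp}}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
\newcommand{\JK}{\mathrm{JK}_{\mathfrak c}}
\newcommand{\BI}{\mathrm{BInd}(\mathfrak c)}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tres}{\mathrm{TorRes}}
\newcommand{\Proj}{\operatorname{Proj}}

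\title{Mixed toric residues and a row expansion of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the Mixed Toric Residue Mirror
Conjecture of Batyrev and Materov \cite{BM,BMmixed}, in the general form
established by Szenes and Vergne \cite[Theorem 3.7]{SV2}.

Let us first describe the statement. A projective toric orbifold of
dimension $d$ is given by integral linear forms
$\alpha_1,\dots,\alpha_n$ on a vector space $\ga$, which represent its
invariant divisors, together with an ample cone $\gc\subset\ga^*$.
Suppose that these forms are split into $l$ groups whose sums
$\theta_1,\dots,\theta_l$ are nef, that is, lie in $\bar\gc$. Then a
homogeneous polynomial $P$ of degree $d$ gives rise to two functions of
$z\in(\C^*)^n$. One is a generating series of intersection numbers on
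the Morrison--Plesser spaces, which compactify spaces of parametrized
rational curves in the orbifold; these numbers are Jeffrey--Kirwan
residues of explicit fractions on $\ga$. The other is a toric residue
attached to the Cayley cone of the partition. The theorem says that the
series converges to the toric residue in a domain determined by $\gc$.

Two methods of proof are known. Szenes and Vergne \cite{SV1,SV2} write
the toric residue as a sum over critical points, and expand this sum by
computing the homology class of a real algebraic cycle through a
tropical degeneration. The second method was found by Borisov \cite{Bo}
for $l=1$, and was extended to all $l$ by Karu \cite{Ka}, whose proof is
the simplest one we know of and the closest to ours. Here one regards
the series as one value of a linear functional, and checks the two
properties which characterize the toric residue: the functional kills
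certain linear relations, and it sends the Hessian to the volume of the
Cayley polytope. The second property is the difficult one. In
\cite[\S4]{Bo} and \cite[\S3]{Ka} it is proved by reducing to degrees
supported on a face of the polytope, splitting the Hessian according to
the facets containing this face, and analyzing the minors of a modified
matrix for each facet. We also mention that a slightly weakened form of
the case $l=1$ is deduced from Givental's mirror theorem in \cite{KOUY}.

We keep the plan of Borisov and Karu, and the functional we use is
essentially theirs. The simplifications are the following.
\begin{itemize}
\item The computation of the Hessian becomes a single row expansion,
  with no cases and no decomposition into facets (Proposition
  \ref{hessian}). The idea is to adapt the coordinates to just one point
  of the polytope, at which the degree in question has a negative entry.
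\item We use only the Jeffrey--Kirwan residue which appears in the
  statement. Thus the completion of the Cayley fan in \cite{Ka}, and the
  comparison of the residues of the two fans, are not needed.
\item Two elementary estimates replace the theory of principal
  determinants and secondary polytopes used in \cite{Bo,Ka}. They give
  an explicit domain in which the toric residue is defined and the
  series converges (Lemmas \ref{nondeg} and \ref{converge}).
\end{itemize}

The paper is organized as follows. In \S\ref{sec:cayley} we set up the
Cayley cone and the toric residue. The computations with
Jeffrey--Kirwan residues are in \S\ref{sec:jk}, and the theorem is
stated and proved in \S\ref{sec:mixed}. The appendix plays no part in
this proof; it checks that our domain contains the one of \cite{SV2},
which is described in terms of flags.

Apart from linear algebra and elementary convex geometry, we quote only
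the two results which define the toric residue and the Jeffrey--Kirwan
residue. As in \cite{SV2}, no polytope is assumed to be reflexive, and
the classes $\theta_k$ need not be Cartier.

\section{The Cayley cone and the toric residue}
\label{sec:cayley}

\subsection{Notation and Data}
Let $\gt$ be a real vector space of dimension $d$ with a lattice
$\gt_\Z$. Let $\beta_1,\dots,\beta_n$ be generators of $\gt_\Z$ whose
convex hull has the origin in its interior. Put
\[
\ga=\Big\{u\in\R^n;\ \sum_{i=1}^n u_i\beta_i=0\Big\},\qquad
\ga_\Z=\ga\cap\Z^n,\qquad r=\dim\ga=n-d,
\]
and let $\A=[\alpha_1,\dots,\alpha_n]$ be the restrictions of the
coordinate functions to $\ga$. Since $\ga$ contains a vector with
positive coordinates, $\A$ lies in an open half-space of $\ga^*$.

For $E\subset\{1,\dots,n\}$ write
$\Cone(E)=\sum_{i\in E}\R^{\geq0}\alpha_i$. A vector is {\em singular}
if it lies in such a cone of dimension less than $r$. The nonsingular
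vectors of the cone generated by $\A$ fall into connected components
called {\em chambers}; these are open convex rational polyhedral cones.
Fix a chamber $\gc$, with polar cone
\[
\gcp=\{\lambda\in\ga;\ \lr\xi\lambda\geq0\text{ for all }\xi\in\gc\}.
\]
Let $\BI$ be the set of $r$-element subsets
$\sigma\subset\{1,\dots,n\}$ with $\gc\subset\Cone(\sigma)$. For
$\lambda\in\ga$ and $\sigma\in\BI$ we clearly have
\begin{equation}\label{polar}
\lambda_i\geq0\text{ for all }i\in\sigma
\quad\Longrightarrow\quad\lambda\in\gcp.
\end{equation}

Next, fix a partition $\{1,\dots,n\}=D_1\cup\dots\cup D_l$. Throughout
the paper we assume that
\begin{equation}\label{nef}
\theta_k=\sum_{i\in D_k}\alpha_i\ \in\ \bar\gc,\qquad k=1,\dots,l.
\end{equation}
Set $m=d+l$ and $N=n+l$. In the $m$-dimensional space
$V=\gt\oplus\bigoplus_{k=1}^l\R\gamma_k$, with the lattice
$V_\Z=\gt_\Z\oplus\bigoplus_{k=1}^l\Z\gamma_k$, consider the $N$ vectors
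\[
\mu_i=\beta_i+\gamma_k\quad(i\in D_k),\qquad
\mu_{n+k}=\gamma_k\quad(k=1,\dots,l).
\]
They generate the {\em Cayley cone} $C$. The form $g\in V_\Z^*$ which is
$0$ on $\gt$ and $1$ on each $\gamma_k$ satisfies $\lr g{\mu_j}=1$ for
all $j$. The vector $\gamma=\sum_k\gamma_k$ is interior to $C$: for a
small $u\in\ga$ with positive coordinates, all the coefficients in
$\gamma=\sum_iu_i\mu_i+\sum_k(1-\lr{\theta_k}u)\gamma_k$ are positive.

For an $m$-element set $B\subset\{1,\dots,N\}$, let $v(B)$ be the
absolute value of the determinant of $(\mu_j)_{j\in B}$ in a basis of
$V_\Z$. We denote by $\Vol$ the volume of the convex hull of all the
$\mu_j$, normalized so that the simplex with vertices $(\mu_j)_{j\in B}$
has volume $v(B)$.

\subsection{Gale duality}
Put $\alpha_{n+k}=-\theta_k$, and from now on identify $\lambda\in\ga$
with the vector of $\R^N$ whose coordinates are
$\lambda_j=\lr{\alpha_j}\lambda$. Then the sequence
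\[
0\to\ga\to\R^N\overset{\pi}{\to}V\to0,\qquad
\pi(a)=\sum_{j=1}^Na_j\mu_j,
\]
is exact, also over $\Z$. Applying $g$, we see that
$\sum_{j=1}^N\lambda_j=0$ on $\ga$. By \eqref{nef},
\begin{equation}\label{negative}
\lambda\in\gcp\quad\Longrightarrow\quad\lambda_j\leq0\text{ for all }j>n.
\end{equation}
Exactness has two standard consequences.
\begin{itemize}
\item[(G1)] A relation $\sum_{j=1}^Nc_j\alpha_j=0$ holds if and only if
  there is $h\in V^*$ with $c_j=\lr h{\mu_j}$ for all $j$.
\item[(G2)] If $\sigma$ has $r$ elements and
  $\bar\sigma=\{1,\dots,N\}\setminus\sigma$, then
  $|\det(\alpha_j)_{j\in\sigma}|=v(\bar\sigma)$, the determinant being
  taken in a basis of $\ga_\Z^*$.
\end{itemize}
The next lemma records the usual triangulation of the Cayley polytope
(cf.\ \cite[\S4]{BMmixed}).

\begin{lemma}\label{volume}
We have $\Vol=\sum_{\sigma\in\BI}v(\bar\sigma)$.
\end{lemma}

\begin{proof}
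Let $\xi\in\gc$. The supports of the vertices of the polytope
$\{w\in\R^n;\ w\geq0,\ \sum w_i\alpha_i=\xi\}$ are the sets
$\sigma\in\BI$, and the normal cone at the vertex with support $\sigma$
is generated by the $\beta_i$ with $i\notin\sigma$. Hence these cones
cover $\gt$ and have disjoint interiors. They are the projections of the
simplicial cones $C_\sigma=\sum_{j\in\bar\sigma}\R^{\geq0}\mu_j$, which
therefore have disjoint interiors too.

It remains to see that the $C_\sigma$ cover $C$. Take $a\in\R^N$ with
$a\geq0$. For some $\sigma\in\BI$ we can write
$\sum_{i\leq n}a_i\beta_i=\sum_{i\leq n}a_i'\beta_i$, where $a'\geq0$
vanishes on $\sigma$. Define $\lambda\in\ga$ by $\lambda_i=a_i-a_i'$ for
$i\leq n$. By \eqref{polar} and \eqref{negative}, $\lambda_j\leq0$ for
$j>n$. So $a-\lambda$ is nonnegative and vanishes on $\sigma$, and
$\pi(a)=\pi(a-\lambda)\in C_\sigma$.
\end{proof}

\subsection{The toric residue}
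Let $S(C)$ be the semigroup algebra with basis $e_\mu$,
$\mu\in C\cap V_\Z$, graded by $\lr g\mu$. Let $I^k(C)$ be the span of
the $e_\mu$ of degree $k$ with $\mu$ interior to $C$. For
$z\in(\C^*)^n$, set $z_{n+1}=\dots=z_N=1$ and $y_j=z_je_{\mu_j}$. In
multi-index notation, $y^a=z^ae_{\pi(a)}$ for $a\in\Z^N$. The {\em
Cayley polynomial} is $f_z=\sum_{j=1}^Ny_j$.

Introduce independent variables $x_1,\dots,x_N$, and the linear forms
\[
L_h=\sum_{j=1}^N\lr h{\mu_j}x_j,\qquad h\in V^*.
\]
For any basis $h_1,\dots,h_m$ of $V_\Z^*$, the Cauchy--Binet formula
gives
\begin{equation}\label{defH}
H:=\det\Big(\sum_{j=1}^N\lr{h_s}{\mu_j}\lr{h_t}{\mu_j}x_j\Big)_{s,t=1}^m
=\sum_{|B|=m}v(B)^2x^B,
\end{equation}
where $x^B=\prod_{j\in B}x_j$. Thus the $L_h(y)$ are the logarithmic
derivatives of $f_z$, and $H(y)\in I^m(C)$ is its Hessian.

Suppose that the $L_h(y)$, $h\in V^*$, have no common zero on
$\Proj S(C)$. Then the quotient $I^m(C)/\sum_hL_h(y)I^{m-1}(C)$ is
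one-dimensional and is spanned by $H(y)$ (see \cite{Cox} and
\cite[\S2]{BMmixed}). The {\em toric residue} $\tres_z$ is the unique
linear functional on $I^m(C)$ which
\begin{itemize}
\item[(T1)] vanishes on $L_h(y)I^{m-1}(C)$ for all $h\in V^*$, and
\item[(T2)] takes the value $\Vol$ on $H(y)$.
\end{itemize}
This is the functional which is computed in
\cite[Proposition 2.6]{BMmixed} and \cite[Proposition 1.2]{SV2} as a sum
over critical points.

Now we describe our domain. For $a\in\R^N$ put
$\|a\|=\sum_j\max(a_j,0)$. This function is subadditive, and on $\ga$ it
is the norm $\frac12\sum_j|a_j|$. Expand each of
$\alpha_1,\dots,\alpha_N$ in each basis of $\ga^*$ contained in $\A$,
and let $K\geq1$ be the largest sum of absolute values of coefficients
that occurs. Finally, let $\psi(z)=-\sum_{i=1}^n\log|z_i|\,\alpha_i$, so
that $|z^\lambda|=e^{-\lr{\psi(z)}\lambda}$ for $\lambda\in\ga_\Z$.

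\begin{definition}
Let $\Omega$ be the set of $z\in(\C^*)^n$ such that
\[
\lr{\psi(z)}\lambda>\|\lambda\|\log K\quad
\text{for all nonzero }\lambda\in\gcp.
\]
\end{definition}

In other words, $\psi(z)$ lies in $\gc$, at distance greater than
$\log K$ from its boundary in the dual norm on $\ga^*$.

\begin{lemma}\label{nondeg}
If $z\in\Omega$, then the $L_h(y)$ have no common zero on $\Proj S(C)$.
\end{lemma}

\begin{proof}
Every $e_\mu$ has a power which is a monomial in the $e_{\mu_j}$. So a
common zero is given by a homomorphism $\chi:S(C)\to\C$ such that the
vector $u=(\chi(y_j))_{j=1}^N$ is nonzero and satisfies $\pi(u)=0$, that
is, $u\in\ga\otimes\C$. Rescaling $\chi$ by means of the grading, we may
assume that $\max_j|u_j|=1$.

Let $E=\{i\leq n;\ |u_i|<1/K\}$. The $\alpha_i$, $i\in E$, do not span
$\ga^*$, since otherwise $|u_j|=|\alpha_j(u)|<1$ for all $j$. Hence the
rational cones $\Cone(E)$ and $\gc$ are disjoint, and they are separated
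by a nonzero $\lambda\in\ga_\Z\cap\gcp$ with $\lambda_i\leq0$ for
$i\in E$. In view of \eqref{negative}, we have $|u_j|\geq1/K$ whenever
$\lambda_j>0$. Applying $\chi$ to the identity
$\prod_{\lambda_j>0}y_j^{\lambda_j}
=z^\lambda\prod_{\lambda_j<0}y_j^{-\lambda_j}$, we obtain
$K^{-\|\lambda\|}\leq|z^\lambda|$, contrary to $z\in\Omega$.
\end{proof}

\section{Jeffrey--Kirwan residues of monomials}
\label{sec:jk}

\subsection{Support and growth}
Consider the rational functions on $\ga$, homogeneous of degree $-r$,
whose denominators are products of elements of $\A$. According to Brion
and Vergne \cite{BV} (see also \cite[\S2]{SV1}), there is a linear
functional $\JK$ on this space, the {\em Jeffrey--Kirwan residue}, with
the following properties.
\begin{itemize}
\item[(J1)] It vanishes on a fraction if the factors of the denominator
  do not span $\ga^*$.
\item[(J2)] If $(\alpha_i)_{i\in\sigma}$ is a basis of $\ga^*$ contained
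  in $\A$, then $\JK(1/\prod_{i\in\sigma}\alpha_i)$ is
  $|\det(\alpha_i)_{i\in\sigma}|^{-1}$ when $\sigma\in\BI$, and $0$
  otherwise.
\end{itemize}

\begin{definition}
Let $J$ be the linear functional on homogeneous Laurent polynomials of
degree $m$ in $x_1,\dots,x_N$ given by
\[
J(x^a)=
\begin{cases}
\JK\big(\prod_{j=1}^N\alpha_j^{a_j-1}\big),
  &\text{if }a_j>0\text{ for all }j>n,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{definition}

In the first case the fraction has degree $m-N=-r$, and only elements of
$\A$ occur in its denominator.

\begin{lemma}\label{support}
We have $|J(x^a)|\leq K^{\|a\|}$. If $J(x^a)\neq0$, then there is
$\sigma\in\BI$ such that $a_i\leq0$ for all $i\in\sigma$.
\end{lemma}

\begin{proof}
Let $\phi=\alpha_{j_1}\cdots\alpha_{j_s}/
(\alpha_{i_1}\cdots\alpha_{i_{s+r}})$, where $i_1,\dots,i_{s+r}\leq n$.
We claim that $|\JK(\phi)|\leq K^s$, and that $\JK(\phi)=0$ unless
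$\{i_1,\dots,i_{s+r}\}$ contains some $\sigma\in\BI$. By (J1) we may
assume that the denominator contains a basis of $\ga^*$. For $s=0$ the
claim follows from (J2). For $s>0$, expand $\alpha_{j_1}$ in this basis,
cancel one factor in each term, and use induction on $s$. The lemma
follows, since the fraction defining $J(x^a)$ has $s\leq\|a\|$.
\end{proof}

\begin{lemma}\label{converge}
Let $z\in\Omega$, and let $x^b$ be a Laurent monomial of degree $m$.
Then the series $\sum_{\lambda\in\ga_\Z}J(x^{b-\lambda})z^\lambda$
converges absolutely.
\end{lemma}

\begin{proof}
By compactness, there is $\epsilon>0$ such that
$\lr{\psi(z)}u\geq(\epsilon+\log K)\|u\|$ for all $u\in\gcp$. For
$\sigma\in\BI$, let $b^\sigma$ be the element of $\ga$ which agrees with
$b$ on $\sigma$. If $J(x^{b-\lambda})\neq0$, then Lemma \ref{support}
and \eqref{polar} show that $\lambda-b^\sigma\in\gcp$ for one of these
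finitely many vectors. Consequently
\[
|J(x^{b-\lambda})z^\lambda|\leq
K^{\|b\|+\|\lambda\|}e^{-\lr{\psi(z)}\lambda}
\leq\mathrm{const}\cdot e^{-\epsilon\|\lambda\|}.\qedhere
\]
\end{proof}

\subsection{The linear relations and the Hessian}

\begin{definition}
A vector $a\in\Z^N$ is {\em inner} if no nonzero linear form which is
nonnegative on $C$ vanishes on all the $\mu_j$ with $a_j>0$.
\end{definition}

This property depends only on the set $\{j;\ a_j>0\}$. Moreover,
\begin{equation}\label{inner}
\pi(a)\text{ is interior to }C\quad\Longrightarrow\quad a\text{ is inner},
\end{equation}
because a linear form of the excluded kind is nonpositive on $\pi(a)$.
The following lemma adapts an argument of Borisov \cite[\S3]{Bo}. It is
important for us that it holds for all inner vectors, and not only for
those provided by \eqref{inner}.

\begin{lemma}\label{relations}
If $a$ is inner and $x^a$ has degree $m-1$, then $J(L_hx^a)=0$ for all
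$h\in V^*$.
\end{lemma}

\begin{proof}
If $a_j>0$ for all $j>n$, then $J(L_hx^a)$ is the Jeffrey--Kirwan
residue of
$\big(\sum_j\lr h{\mu_j}\alpha_j\big)\prod_j\alpha_j^{a_j-1}$, and this
function is zero by (G1).

Suppose instead that $a_{n+k}\leq0$ for some $k$. We show that every
$J(x_jx^a)$ vanishes. Otherwise, by Lemma \ref{support}, $a$ is
nonpositive on some $\sigma\in\BI$. Since
$\theta_k\in\bar\gc\subset\Cone(\sigma)$, there is a relation
$\alpha_{n+k}+\sum_{i\in\sigma}c_i\alpha_i=0$ with $c_i\geq0$. By (G1),
its coefficients are the values of a linear form on the vectors $\mu_j$.
This form is nonzero, is nonnegative on $C$, and vanishes on $\mu_j$
whenever $a_j>0$. So $a$ is not inner.
\end{proof}

We come to the key computation.

\begin{prop}\label{hessian}
We have $J(H)=\Vol$, and $J(x^{-\lambda}H)=0$ for every nonzero
$\lambda\in\ga_\Z$.
\end{prop}

\begin{proof}
By Lemma \ref{support}, (J2) and (G2), the number $J(x^B)$ is $1/v(B)$
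if $B=\bar\sigma$ with $\sigma\in\BI$, and is zero otherwise. So the
first statement follows from \eqref{defH} and Lemma \ref{volume}.

Let $\lambda\neq0$. Its coordinates sum to zero, so we can choose $p$
with $\lambda_p<0$. As $\lr g{\mu_p}=1$, there is a basis of $V_\Z^*$ in
which $h_1=g$ and $h_2,\dots,h_m$ vanish on $\mu_p$. In this basis the
first row of the matrix in \eqref{defH} is $(L_{h_1},\dots,L_{h_m})$.
Expand along this row, and apply the Cauchy--Binet formula to the
cofactors. This writes $H$ as a linear combination of products
$L_{h_t}x^B$, where
\[
|B|=m-1\quad\text{and}\quad
\det\big(\lr{h_s}{\mu_j}\big)_{s\geq2,\ j\in B}\neq0.
\]
The last condition means that $\mu_p$ and $(\mu_j)_{j\in B}$ form a
basis of $V$; hence their sum is interior to $C$. By \eqref{inner}, the
exponent of $x_px^Bx^{-\lambda}$ is inner. Since $\lambda_p<0$, removing
the factor $x_p$ does not change the set of variables with positive
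exponent, so the exponent of $x^Bx^{-\lambda}$ is inner as well. Now
Lemma \ref{relations} gives $J(L_{h_t}x^Bx^{-\lambda})=0$.
\end{proof}

\section{The mixed mirror residue conjecture}
\label{sec:mixed}

\begin{theorem}\label{main}
Let $\gc$ be a chamber of $\A$ whose closure contains
$\theta_1,\dots,\theta_l$, and let $P$ be a homogeneous polynomial of
degree $d$ in $n$ variables. For every $z\in\Omega$ the toric residue
$\tres_z$ is defined, and
\begin{multline}\label{formula}
\tres_z\big(e_\gamma P(z_1e_{\mu_1},\dots,z_ne_{\mu_n})\big)\\
=\sum_{\lambda\in\ga_\Z\cap\gcp}
\JK\left(\frac{P(\alpha_1,\dots,\alpha_n)
\prod_{k=1}^l(-\theta_k)^{\lr{\theta_k}\lambda}}
{\prod_{i=1}^n\alpha_i^{\lr{\alpha_i}\lambda+1}}\right)z^\lambda,
\end{multline}
where the series converges absolutely.
\end{theorem}

\begin{remark}\label{compare}
\begin{enumerate}
\item By Proposition \ref{deep} of the appendix, $\Omega$ contains every
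  $z$ for which $\psi(z)$ is an $\mathcal{FL}^+_\tau$-regular element of
  $\gc$, once $\tau$ is large enough. So the theorem contains
  \cite[Theorem 3.7]{SV2}, with two slips in the arXiv statement
  corrected. First, that statement has $\theta_k$ in place of
  $-\theta_k$; the sign is dropped in the last step of the proof there,
  where $t-\theta_k$ is evaluated at $t=0$. Second, it asks for
  $\mathcal{FL}_\tau$-regularity, which bounds only $r-1$ coefficients,
  while the proof there uses $\mathcal{FL}^+_\tau$-regularity. Example
  \ref{plane} shows that both corrections are necessary.
\item Replacing $z$ by $-z$ preserves $\Omega$, removes the signs in
  front of the $\theta_k$, and changes the Cayley polynomial to
  $\sum_ke_{\gamma_k}(1-\sum_{i\in D_k}z_ie_{\beta_i})$. A factor
  $(-1)^d$ appears on the left. These are the conventions of Batyrev and
  Materov \cite[\S4]{BMmixed}.
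\end{enumerate}
\end{remark}

\begin{proof}
The toric residue is defined by Lemma \ref{nondeg}. Following
\cite{Bo,Ka}, define a functional $R$ on $I^m(C)$ by
\[
R(e_\mu)=\sum_{a\in\Z^N,\ \pi(a)=\mu}J(x^a)z^{-a}.
\]
If $\mu=\pi(b)$ with $b\in\Z^N$, then the sum runs over $a=b-\lambda$,
$\lambda\in\ga_\Z$, so it converges absolutely by Lemma \ref{converge}.
Since $y^b=z^be_\mu$, we have
\begin{equation}\label{RQ}
R(Q(y))=\sum_{\lambda\in\ga_\Z}J(x^{-\lambda}Q)\,z^\lambda
\end{equation}
for every linear combination $Q$ of Laurent monomials $x^b$ of degree
$m$ with $\pi(b)$ interior to $C$. We apply \eqref{RQ} three times.

First take $Q=L_hx^b$, where $x^b$ has degree $m-1$ and $\pi(b)$ is
interior to $C$; the corresponding $y^b$ span $I^{m-1}(C)$. Every
$b-\lambda$ is inner by \eqref{inner}, so every term vanishes by Lemma
\ref{relations}. Thus $R$ satisfies (T1).

Next take $Q=H$. Proposition \ref{hessian} gives $R(H(y))=\Vol$, which
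is (T2). Therefore $R=\tres_z$.

Finally take $Q=x_{n+1}\cdots x_NP(x_1,\dots,x_n)$, so that $R(Q(y))$ is
the left hand side of \eqref{formula}. Since $Q$ is a polynomial, Lemma
\ref{support} and \eqref{polar} show that only $\lambda\in\gcp$
contribute. For such $\lambda$ the exponent of $x_{n+k}$ in
$x^{-\lambda}Q$ is $1+\lr{\theta_k}\lambda>0$. By the definition of $J$,
the number $J(x^{-\lambda}Q)$ is then the coefficient of $z^\lambda$ in
\eqref{formula}.
\end{proof}

\begin{example}\label{plane}
For the projective plane with $l=1$ we have $d=2$, $r=1$,
$\alpha_1=\alpha_2=\alpha_3$ and $\theta_1=3\alpha_1$. Put
$q=z_1z_2z_3$ and $P=x_1^2$. Then $K=3$ and $\Omega=\{0<|q|<1/27\}$. The
series \eqref{formula} is $\sum_{k\geq0}(-27q)^k$, so $\Omega$ is its
exact domain of convergence. The sum over critical points gives the same
function:
\[
\sum_{u^3=q}\frac{u^2}{(1+3u)\,3u^2}=\frac1{1+27q}.
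\]
Without the sign in front of $\theta_1$ we would get $1/(1-27q)$. Also,
$\mathcal{FL}_\tau$-regularity is an empty condition for $r=1$, and
would allow all $q$ with $0<|q|<1$.
\end{example}

\section{Appendix}

Here we compare $\Omega$ with the domain used in \cite{SV2}. We start
with the definitions of \cite[\S2]{SV2}. A {\em flag} is a chain
$F=[F_0\subset\dots\subset F_r=\ga^*]$ of subspaces spanned by elements
of $\A=[\alpha_1,\dots,\alpha_n]$, with $\dim F_j=j$. Let $\kappa_j^F$
be the sum of the elements of $\A$ which lie in $F_j$. The vector
$\kappa=\kappa_r^F=\sum_k\theta_k$ does not depend on $F$, and lies in
$\bar\gc$. The flag is {\em proper} if
$\delta(F)=\det(\kappa_1^F,\dots,\kappa_r^F)$ is nonzero. Put
\[
\gs^+(F)=\sum_{j=1}^r\R^{\geq0}\kappa_j^F,\qquad
\gs(F)=\gs^+(F)+\R\kappa.
\]

\begin{definition}
For $\tau>0$, a vector $\xi$ is {\em $\mathcal{FL}^+_\tau$-regular} if
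in every expression $\xi=\sum_{j=1}^rt_j\kappa_j^F$, with $F$ a flag and
all $t_j\geq0$, we have $t_j>\tau$ for all $j$.
\end{definition}

The first step refines an induction from \cite[\S2.2]{SV2}.

\begin{lemma}\label{boundary}
Every singular vector lies on the boundary of $\gs^+(F)$ for some proper
flag $F$.
\end{lemma}

\begin{proof}
We prove the following for any spanning sequence $\A$ in an open
half-space, by induction on $r$: a nonnegative combination $\eta$ of $s$
linearly independent elements of $\A$ can be written as
$\sum_jt_j\kappa_j^F$, where $F$ is proper, all $t_j\geq0$, and at most
$s$ of the $t_j$ are nonzero. The lemma is the case $s<r$.

There is nothing to prove for $r=0$. If $\kappa$ is not in the span of
the $s$ elements, put $t_r=0$. If it is, then one of its coordinates
with respect to them is positive, by the half-space condition. In this
case let $t_r\geq0$ be the largest number for which $\eta-t_r\kappa$ has
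nonnegative coordinates, and discard an element at which the coordinate
of $\eta-t_r\kappa$ is zero and that of $\kappa$ is positive. In both
cases $\kappa$ is outside the span of the elements retained. So these
lie in a hyperplane $F_{r-1}$, spanned by elements of $\A$, which does
not contain $\kappa$. Now apply the induction hypothesis to
$\eta-t_r\kappa$ and $\A\cap F_{r-1}$.
\end{proof}

The second step uses the balancing condition for the Bergman fan of a
matroid, which is familiar from tropical geometry (cf.\ \cite{MS}).

\begin{lemma}\label{constant}
Let $\Phi(\eta)$ be the sum of $|\delta(F)|$ over the proper flags $F$
with $\eta\in\gs(F)$. Then $\Phi$ is constant outside the hyperplanes
spanned by the facets of these cones.
\end{lemma}

\begin{proof}
It suffices to show that $\Phi$ does not jump at a generic point of such
a hyperplane. A facet of $\gs(F)$ is obtained by omitting one vector
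$\kappa_j^F$ with $0<j<r$. Fix $j$ and all the members of the flag other
than $F_j$. Each element of $\A$ in $F_{j+1}\setminus F_{j-1}$ lies in
exactly one of the possible spaces $F_j$. Therefore
\[
\sum_{F_j}(\kappa_j^F-\kappa_{j-1}^F)=\kappa_{j+1}^F-\kappa_{j-1}^F,
\qquad\text{and so}\qquad\sum_{F_j}\delta(F)=0.
\]
The cones of the proper flags in this sum share the facet in question,
and the sign of $\delta(F)$ tells on which side of it $\gs(F)$ lies.
Hence their jumps cancel.
\end{proof}

\begin{prop}\label{deep}
There is $c>0$ such that, for all $\tau>0$, every
$\mathcal{FL}^+_\tau$-regular $\xi\in\gc$ is the center of an open ball
of radius $c\tau$ contained in $\gc$. In particular, if $c\tau>\log K$
and $\psi(z)$ is such a vector, then $z\in\Omega$.
\end{prop}

\begin{proof}
All flags in this proof are proper, and balls are taken in the dual
norm. If $\xi=\sum_jt_j\kappa_j^F$ lies in $\gs(F)$, then $t_r>0$, for
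otherwise the singular vector $\xi-t_r\kappa$ would lie in
$\gc+\bar\gc=\gc$. By regularity, all the $t_j$ then exceed $\tau$. So
there is $c>0$, independent of $\xi$ and $\tau$, such that the open ball
$U$ of radius $c\tau$ about $\xi$ lies in the interior of $\gs^+(F)$
whenever $\xi\in\gs(F)$.

A cone $\gs(F')$ which does not contain $\xi$ cannot meet $U$. Indeed,
$\Phi$ would then be larger at generic points of $U\cap\gs(F')$ than at
generic points near $\xi$, contrary to Lemma \ref{constant}. Thus $U$
does not meet the boundary of any $\gs^+(F)$. By Lemma \ref{boundary} it
contains no singular vector, and hence $U\subset\gc$.
\end{proof}

\end{document}
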